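# Critical line in undirected Kauffman Boolean networks – the role of feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an undirected Kauffman network every link is a feedback loop. The known formulas for the critical line neglect the memory created by these loops. We treat the model with fixed rules, without a mean-field assumption, and prove that it has both a frozen and a chaotic phase. A classical random graph with mean degree $c$ and bias $p\le 1/2$ is frozen for $pc\le 1/8$ and chaotic for $pc\ge 25$. For small $p$ the second constant improves to $5.2$. This locates the critical line up to constant factors, and the result extends to degree distributions with exponential tails. Scale-free networks are chaotic at every bias for $2<\gamma<3$ and have a frozen phase for $\gamma>3$. We also prove that the mean-field line is not exact, even with its percolation corrections, and that finite clusters cannot shield a chaotic giant component. Finally, at every bias, a bound on $\langle k^2\rangle/\langle k\rangle$ guarantees a uniformly bounded response below the percolation threshold but nowhere above it.

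## 1. Introduction

Random Boolean networks (RBNs) were introduced by Kauffman as a model of gene regulation [1]. Each node $v$ carries a bit $\sigma_v$, and all nodes are updated in parallel:

$$\sigma_v(t+1)=f_v\big(\sigma_{v_1}(t),\dots,\sigma_{v_k}(t)\big).$$

The entries of the truth tables $f_v$ are drawn independently, once and for all, and equal 1 with probability $p$. Exchanging 0 and 1 lets us assume $0<p\le 1/2$. Two different entries disagree with probability

$$q=2p(1-p).$$

Derrida and Pomeau [2] found that a directed network with $k$ inputs per node passes from frozen to chaotic behaviour at $qk=1$. Their annealed calculation is exact at fixed times in an infinite directed network, because the inputs of a node have no common ancestors [3,4].

For undirected uncorrelated networks, Fronczak, Fronczak and Hołyst [5] obtained the mean-field line

$$q\kappa=1,\qquad \kappa=\langle k^2\rangle/\langle k\rangle. \tag{1}$$

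In classical random graphs at $p=1/2$ it gives the critical mean degree 1, whereas the simulations of Fronczak and Fronczak [6] give $1.45\pm0.04$. These authors attributed the difference to percolation. For the giant component they derived

$$q\,\langle k^2w^*(k)^k\rangle/\langle k\rangle=1, \tag{2}$$

where $w^*$ accounts for degree correlations and equals 1 if the giant component is the whole network. They then shifted this line to describe a shielding of the giant component by finite clusters.

Both formulas treat the inputs of a node as independent of its truth table. In an undirected network this fails after two steps. On lattices, which have the same feedback, fixed and redrawn rules have long been studied as different models [7]. The mapping of Boolean instability to percolation [8] retains an independence assumption, and the theorems of [9,10] concern annealed dynamics on directed graphs. The dynamic cavity method [11–13] handles feedback exactly on trees, but its equations involve whole trajectories, and long times have been reached for Boolean networks through closure approximations [14]. We know of no earlier proof that the undirected model has a chaotic phase.

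In the present paper we keep the feedback and derive bounds on the critical line that hold for all times. Section 2 defines the phases. Section 3 gives a criterion for the frozen phase and section 4 a criterion for chaos, each for a general degree distribution and then for classical random graphs. Section 5 shows where (1) and (2) fail. Section 6 collects the conclusions.

## 2. Critical line in undirected random graphs – the order parameter

We consider the configuration model with degree distribution $P(k)$ and $0<\langle k\rangle<\infty$. The inputs of a node are its neighbours. Let $\xi$ be the excess degree,

$$\Pr(\xi=j)=\frac{(j+1)P(j+1)}{\langle k\rangle},\qquad G_1(s)=\langle s^\xi\rangle,\qquad \kappa=1+\langle\xi\rangle.$$

In classical random graphs $\xi$ is Poisson with mean $c=\langle k\rangle$.

The initial state $\sigma(0)$ is uniformly random. A second replica $\tilde\sigma$ has the same tables, and $\tilde\sigma(0)$ is obtained by flipping each bit independently with probability $\epsilon\in(0,1)$. A node is *damaged* when its two values differ.

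As the number of nodes tends to infinity, the neighbourhood of a random node converges to a Galton–Watson tree [15]. Its root has a number of children distributed as $P(k)$, and every other node has $\xi$ children. A state at time $t$ depends only on the ball of radius $t$. Hence the mean damaged fraction converges to

$$D(t,\epsilon)=\Pr(\text{the root is damaged at time }t),$$

and we work on the tree from now on. In the notation of [6], $D=1-x(t)$.

Let $\chi(t)$ be the mean number of nodes damaged at time $t$ when only the root is flipped. The tree satisfies the mass-transport principle [16], so $\chi(t)$ is also the mean number of nodes whose single flip changes the root at time $t$. Apply the initial flips one at a time. Every intermediate configuration is uniformly distributed, and therefore

$$D(t,\epsilon)\le\epsilon\,\chi(t). \tag{3}$$

We call the network **frozen** if $\sup_t\chi(t)<\infty$. We call it **chaotic** if there is $\delta>0$ such that

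$$\liminf_{t\to\infty}D(t,\epsilon)\ge\delta\quad\text{for every }\epsilon\in(0,1).$$

By (3) the two phases exclude each other.

We shall use the standard Chernoff bounds. If $X$ is Poisson, or a sum of independent variables in $[0,1]$, with mean at least $\mu$, then

$$\Pr\big(X\le(1-\tau)\mu\big)\le e^{-\tau^2\mu/2},\qquad \Pr(X\le2)\le e^{-\mu}(e\mu/2)^2, \tag{4}$$

for $0<\tau<1$ and, in the second bound, $\mu\ge2$. A Poisson variable of mean $c$ is at least $2c$ with probability at most $e^{-c/3}$. We write $\mathrm{Bin}(n,r)$ for a binomial variable.

## 3. Damage spreading with feedback – the frozen phase

We first find nodes that stay at 0 whatever their parent does. The construction is related to Flyvbjerg's stable core [17], but it starts from the initial state instead of the constant rules.

Flip the root only. Among nodes of depth at least two, define $U_0=\emptyset$. Put $w\in U_{n+1}$ if $f_w$ equals 1 on either

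- the initial input pattern of $w$, or
- some pattern in which all children of $w$ outside $U_n$ are 0.

These sets increase with $n$. Let $U$ be their union.

The initial input patterns of these nodes are the same in both replicas. By induction on $t\ge1$, a node that equals 1 at time $t$ in either replica belongs to $U_t$. Thus nodes outside $U$ equal 0 in both replicas at all times $t\ge1$.

Membership of $w$ in $U_n$ depends only on the subtree of $w$ and on the initial state of its parent. If $J$ children of $w$ lie in $U_n$, the definition of $U_{n+1}$ inspects at most $1+2^{1+J}$ entries of $f_w$, and $f_w$ is independent of these children's membership. Suppose that $r\in(0,1]$ satisfies

$$r\ge\Big\langle 1-(1-p)^{\,1+2^{1+\mathrm{Bin}(\xi,r)}}\Big\rangle. \tag{5}$$

Induction on $n$ shows that, given the initial state of a node, its children belong to $U$ independently, each with probability at most $r$. The value $r=1$ always satisfies (5).

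Now let $v_0,\dots,v_n$ be a path from the root, and suppose that $v_n$ is ever damaged. Then so is each $v_i$. Let $t_i\ge i$ be the first time at which $v_i$ is damaged. For $i\ge1$, the subtree of $v_i$ agrees in the two replicas before $t_i$. Hence $v_{i-1}$ is the only damaged input of $v_i$ at time $t_i-1$.

For $2\le i\le n-1$ it follows that

$$f_{v_i}(0,y)\ne f_{v_i}(1,y)$$

for some pattern $y$ on the children of $v_i$ that vanishes on all off-path children outside $U$. Here the first argument is the state of $v_{i-1}$.

If $J_i$ off-path children lie in $U$, there are $2^{1+J_i}$ such patterns. The event therefore has conditional probability $1-(1-q)^{2^{1+J_i}}$. Given the degrees and initial states along the path, these events involve disjoint tables and disjoint subtrees, so they are independent.

Summing over paths, the mean number of nodes at depth $n\ge2$ that are ever damaged is at most $\langle k\rangle\langle\xi\rangle\Lambda(r)^{n-2}$, where

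$$\Lambda(r)=\Big\langle \xi\Big[1-(1-q)^{2^{1+\mathrm{Bin}(\xi-1,r)}}\Big]\Big\rangle. \tag{6}$$

Since $\Lambda\ge q\langle\xi\rangle$, the prefactor is finite whenever $\Lambda$ is. We have proved the following.

**Theorem 1.** *If $r$ satisfies (5) and $\Lambda(r)<1$, then the number of nodes ever damaged by one flip has finite mean. In particular, the network is frozen.*

The inequality $1-(1-s)^n\le ns$ gives the simpler sufficient condition

$$r\ge p+2p\,G_1(1+r),\qquad 2q\,G_1'(1+r)<1. \tag{7}$$

If (7) holds with $r>1$, apply the theorem with $r=1$.

In classical random graphs $G_1(1+r)=e^{cr}$. Take $r=0.6/c$. Since $(1+2e^{0.6})/8<0.6$ and $4e^{0.6}/8<1$, condition (7) shows that

$$\text{the network is frozen for } pc\le 1/8. \tag{8}$$

The choice $r=1$ gives

$$\Lambda(1)=\big\langle\xi\,[1-(1-q)^{2^\xi}]\big\rangle. \tag{9}$$

In classical random graphs this increases with $c$ and $q$. At $q=1/2$ it is at most $c[1-e^{-c}(1/4+c/16)]$, which is below 1 for $c=1.11$. Thus these graphs are frozen at every bias for $c\le1.11$, although a giant component exists for $c>1$.

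For any distribution with $\langle k^2\rangle<\infty$, dominated convergence gives $\Lambda(1)\to0$ as $p\to0$. Every such network therefore has a frozen phase.

## 4. Damage spreading with feedback – the chaotic phase

Chaos is harder to establish. At late times a node may have read its whole table, and its neighbours' states depend on what it has read. Its next output cannot be treated as a new random bit.

We use instead the randomness of the initial state, which keeps arriving from ever deeper levels of the tree. We show that a typical table transmits this randomness for *every* conditional law of its inputs that contains enough independent noise. The underlying principle, that a random function extracts randomness from independent weak sources, comes from [18,19].

Fix integers $0\le j\le m<K$ and numbers $0<\eta<1/2$, $0<\tau<1$. Set

$$W=\Pr\big(\mathrm{Bin}(m,\eta)\ge j\big),\qquad \beta=(1-\tau)pW,$$

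$$\phi=3\cdot12^K\exp\Big(-\frac{\tau^2pW}{2\eta^j(1-\eta)^{m-j}}\Big).$$

### A property of typical tables

Consider a table $f$ with $k$ inputs, where $m\le k\le K$. A *test* consists of:

- a set $M$ of $m$ inputs;
- a pair $z_i\in\{0,1\}^2$ for every $i\notin M$;
- two pairs $z_i^0,z_i^1$ with different first coordinates for every $i\in M$.

Each input has $4+8$ possible descriptions, so there are at most $12^K$ tests.

Choose $I\subset M$ by including each element independently with probability $\eta$. Use $z_i^1$ on $I$, $z_i^0$ on $M\setminus I$, and $z_i$ elsewhere. The first and second coordinates form two input patterns $y_I$ and $\tilde y_I$.

Call $f$ *regular* if, for every test:

1. each of the events $f(y_I)=0$ and $f(y_I)=1$ has probability at least $\beta$ over $I$;
2. if some $z_i$ with $i\notin M$ has unequal coordinates, the event $f(y_I)\ne f(\tilde y_I)$ has probability at least $\beta$ over $I$.

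**Lemma 1.** *A random table is regular with probability at least $1-\phi$.*

*Proof.* Fix a test and one of the three events. The patterns $y_I$ are distinct. In case 2 they also differ from all patterns $\tilde y_{I'}$, and we condition on all the entries $f(\tilde y_{I'})$. In each case the indicators $X_I$ of the event are then independent, with means at least $p$.

Let $\pi(I)=\eta^{|I|}(1-\eta)^{m-|I|}$. The probability over $I$ is at least

$$\sum_{|I|\ge j}\pi(I)X_I.$$

This sum has mean at least $pW$, and every term is at most $\pi_*=\eta^j(1-\eta)^{m-j}$. By (4), applied after division by $\pi_*$, the sum falls below $\beta$ with probability at most $\exp(-\tau^2pW/2\pi_*)$. A union bound finishes the proof. ∎

Tests describe all sufficiently noisy independent inputs. To see this, let $\nu$ be a law of a pair $(\sigma,\tilde\sigma)$ with $\eta\le\nu(\sigma=1)\le1-\eta$. Draw a bit $b$ that equals 1 with probability $(\nu(\sigma=1)-\eta)/(1-2\eta)$. Draw $z^0$ from $\nu(\cdot\mid\sigma=b)$ and $z^1$ from $\nu(\cdot\mid\sigma=1-b)$. Selecting $z^1$ with probability $\eta$, and $z^0$ otherwise, reproduces $\nu$.

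Conditioning on these auxiliary draws and on the remaining inputs gives the following consequence.

**Lemma 2.** *Let $f$ be regular and let its input pairs be independent. Suppose that for $m$ of them each value of the first coordinate has probability at least $\eta$. Then each value of the first output has probability at least $\beta$. If one of the remaining inputs is damaged with certainty, the output is damaged with probability at least $\beta$.*

### Conditioning on the history

Fix the tree and all tables. The only remaining randomness lies in the independent initial pairs $z_v(0)=(\sigma_v(0),\tilde\sigma_v(0))$.

For a non-root node $v$, prescribe a sequence $\zeta$ of pairs at its parent and run both replicas in the subtree of $v$. Write $z_v^\zeta(t)$ for the resulting pair at $v$. Let $\mathcal F_t$ record the history of $v$ up to time $t$ and the histories of its children up to time $t-1$.

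The next lemma is the factorization behind the dynamic cavity method [11–13]. We include its short proof.

**Lemma 3.** *Given $\mathcal F_t$, the pairs at the children of $v$ at time $t$ are independent. If $\omega$ and $\omega_w$ are the recorded histories of $v$ and of a child $w$, the pair at $w$ has the law of $z_w^\omega(t)$ conditioned on $z_w^\omega(s)=\omega_w(s)$ for $s<t$.*

*Proof.* A possible record obeys the update rule at $v$. The event that it occurs equals

$$\{z_v(0)=\omega(0)\}\cap\bigcap_w\{z_w^\omega(s)=\omega_w(s)\text{ for }s<t\}. \tag{10}$$

Indeed, if $v$ follows $\omega$, each child evolves as if driven by $\omega$. Conversely, assume (10), and suppose that $v$ has followed $\omega$ up to a time $s<t$. Its children then have the recorded values at time $s$, so $v$ follows $\omega$ at time $s+1$.

On (10), the pair at $w$ at time $t$ is $z_w^\omega(t)$. The events in (10), and these pairs, depend on the initial states of $v$ and of the separate subtrees, which are independent. ∎

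### Induction over time

Assume that, for some $g\in(0,1)$,

$$\beta>\eta,\qquad m\beta\ge1,\qquad (1-\phi)\Pr\big(\xi<K,\ \mathrm{Bin}(\xi,g)>m\big)\ge g. \tag{11}$$

Choose $\theta_*\in(0,\beta-\eta]$ so small that

$$\lambda=(m+1)\beta(1-\theta_*)^m>1,$$

and put $\theta_t=\min(\epsilon\lambda^t,\theta_*)$.

Call a non-root node $v$ *$t$-good* if, for every $\zeta$ and every possible history of $z_v^\zeta$ before time $t$, the conditional law $\nu$ of $z_v^\zeta(t)$ satisfies

$$\nu(\sigma=0)\ge\beta,\qquad \nu(\sigma=1)\ge\beta,\qquad \nu(\sigma\ne\tilde\sigma)\ge\theta_t. \tag{12}$$

This is a property of the subtree of $v$ and its tables. Every node is 0-good, because $\beta\le1/2$ and $\theta_0\le\epsilon$.

Suppose that $v$ has degree at most $K$, a regular table, and at least $m+1$ children that are $t$-good. We claim that $v$ is $(t+1)$-good.

Condition on $\mathcal F_t$ and select $m+1$ good children. By Lemma 3, all inputs of $v$ are independent and the selected ones obey (12). Lemma 2 gives the first two inequalities of (12) at time $t+1$.

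For the third, write the law of each selected child as

$$\nu=\theta_t\,\nu(\cdot\mid\sigma\ne\tilde\sigma)+(1-\theta_t)\nu'.$$

By (12), $\nu'$ is a probability law. It gives each value of $\sigma$ probability at least $\beta-\theta_t\ge\eta$.

With probability $(m+1)\theta_t(1-\theta_t)^m$, exactly one selected child uses the first component. That child is damaged, and the other $m$ supply the noise required by Lemma 2. Hence $v$ is damaged at time $t+1$ with probability at least

$$(m+1)\theta_t(1-\theta_t)^m\beta\ge\lambda\theta_t\ge\theta_{t+1}.$$

Averaging over the children's histories proves the claim.

Now average over the tree and the tables. The children of a node are $t$-good independently of one another, of its degree and of its table. If each is $t$-good with probability at least $g$, then Lemma 1 and (11) show that the node is $(t+1)$-good with probability at least $g$. By induction, this bound holds for all $t$.

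The same step applies to the root, which simply has no parent input. By (11), its degree lies in $(m,K]$ with positive probability. Put

$$C_0=(1-\phi)\,g^{m+1}\Pr(m<k\le K)>0.$$

We obtain the following result.

**Theorem 2.** *If (11) holds, then for all $t\ge1$ and $\epsilon\in(0,1)$,*

$$D(t,\epsilon)\ge C_0\min(\epsilon\lambda^t,\theta_*).$$

*The constants do not depend on $t$ or $\epsilon$. Hence the network is chaotic and, by (3), $\chi(t)\ge C_0\lambda^t$.*

### Position of the critical line

A convenient choice is $\eta=p/2$, $j=3$ and $\tau=2/5$, with

$$mp\ge12,\qquad e^{mp/2}\ge7Kp. \tag{13}$$

By (4), $W\ge1-9e^{-4}>0.835$. Thus $\beta>p/2$ and $m\beta>1$. Moreover,

$$\eta^3(1-\eta)^{m-3}\le\tfrac{8}{27}p^3e^{-mp/2}.$$

The exponent in $\phi$ therefore has magnitude at least $0.45\,e^{mp/2}/p\ge3.15K$. Since $K>m\ge24$ and $\ln12<2.49$, we get $\phi<0.01$. So chaos follows from (13) together with

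$$0.99\,\Pr\big(\xi<K,\ \mathrm{Bin}(\xi,g)>m\big)\ge g. \tag{14}$$

**Classical random graphs.** Let $pc\ge25$, so that $c\ge50$. Take $m=\lfloor c/2\rfloor$, $K=\lceil2c\rceil$ and $g=0.9$. Then $mp\ge(pc-1)/2\ge12$, and

$$e^{(pc-1)/4}\ge7(2pc+1/2)\ge 7Kp.$$

The first inequality holds at $pc=25$, where it reads $403.4\ldots\ge353.5$, and its left side grows faster. This proves (13).

The variable $\mathrm{Bin}(\xi,g)$ is Poisson with mean $0.9c$. The probability in (14) is therefore at least $1-e^{-c/3}-e^{-4c/45}>0.98$, and (14) holds.

For $5.2\le pc\le25$ and small $p$, use (11) directly with

$$m=\lfloor5.17/p\rfloor,\quad K=\lceil50/p\rceil,\quad \eta=0.65p,\quad j=3,\quad \tau=0.001,\quad g=0.999.$$

As $p\to0$, $W$ tends to the probability that a Poisson variable of mean $3.3605$ is at least 3, which exceeds $0.652$. Hence $\beta>\eta$ and $m\beta>1$ for small $p$. The exponent in $\phi$ has order $p^{-2}$, while $K$ has order $p^{-1}$, so $\phi\to0$. Finally, $gc\ge5.19/p$ and $K\ge2c$, so the probability in (11) tends to 1 uniformly in $c$.

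Together with (8), this gives our main result.

**Corollary 1.** *For every $0<p\le1/2$, the Kauffman model on a classical random graph is frozen for $pc\le1/8$ and chaotic for $pc\ge25$. For all sufficiently small $p$, it is chaotic for $pc\ge5.2$.*

**Other distributions.** Suppose that $\Pr(\ell\le\xi<K)\ge2g$, and that $m=\lfloor g\ell/2\rfloor$ satisfies (13). For $\xi\ge\ell$, (4) gives $\Pr(\mathrm{Bin}(\xi,g)\le m)\le e^{-m/4}\le e^{-6}$. Then (14) holds, and the network is chaotic.

First consider exponential tails, in the form

$$\big\langle e^{\xi/(A\langle\xi\rangle)}\big\rangle\le2. \tag{15}$$

This implies $\langle\xi^2\rangle\le2A^2\langle\xi\rangle^2$. The Paley–Zygmund and Markov inequalities give

$$\Pr\big(\langle\xi\rangle/2\le\xi<16A^2\langle\xi\rangle\big)\ge\frac1{8A^2}-\frac1{16A^2}.$$

We may therefore take $\ell=\langle\xi\rangle/2$, $K=\lceil16A^2\langle\xi\rangle\rceil$ and $g=1/(32A^2)$. Condition (13) holds once $p\langle\xi\rangle$ exceeds a constant depending only on $A$.

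In the other direction, let $p\langle\xi\rangle\le1/(10A)$ and $r=5p$. Then (15) gives $G_1(1+r)\le2$ and $G_1'(1+r)\le4A\langle\xi\rangle/e$, so (7) holds.

Next consider $P(k)\propto k^{-\gamma}$ for $k\ge k_{\min}$, with $2<\gamma<3$. Take $\ell=K/2$ and $g$ of order $K^{2-\gamma}$. Then $m$ has order $K^{3-\gamma}$, and (13) holds for large $K$ at any fixed $p$. For $\gamma>3$ the second moment is finite, and section 3 applies.

**Corollary 2.** *Under (15), the network is frozen for $p\langle\xi\rangle\le1/(10A)$ and chaotic for $p\langle\xi\rangle\ge C(A)$, where $C(A)$ depends only on $A$. Scale-free networks are chaotic for every bias if $2<\gamma<3$, and are frozen for small $p$ if $\gamma>3$.*

The threshold exponent 3 is the one predicted by mean-field theory in [5].

## 5. The effect of finite clusters and hubs on damage spreading

### Finite clusters

A finite cluster $\mathcal C$ can be damaged only if it contains an initial flip. The contribution of all finite clusters to $D(t,\epsilon)$ is therefore at most

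$$\big\langle[1-(1-\epsilon)^{|\mathcal C|}]\,\mathbf 1_{|\mathcal C|<\infty}\big\rangle.$$

This tends to zero with $\epsilon$, uniformly in $t$. The remaining contribution comes from infinite trees, which describe the giant component. Hence *the network is chaotic if and only if its giant component is chaotic*.

Finite clusters can shift the point where the damage at a fixed time equals the initial damage, which is the comparison used in [6]. They cannot shift the onset of the order parameter.

### A network without finite clusters

Let all degrees be 2 or 3, with $\Pr(\xi=2)=\rho>0$. The limiting tree is always infinite. Thus (2) reduces to (1), and there is no shielding correction. As $\kappa=2+\rho$, these formulas predict chaos at $p=1/2$ for every $\rho>0$.

However, (9) gives

$$\Lambda(1)\le\tfrac34(1-\rho)+\tfrac{15}{8}\rho=\tfrac34+\tfrac98\rho.$$

The network is frozen at every bias for $\rho<2/9$. This disproves (1), (2) and the shielding-corrected line as exact formulas for general degree distributions.

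### Hubs

The opposite error also occurs, and it can be arbitrarily large. A hub can store damage in its neighbourhood and send it out repeatedly. A similar mechanism is known for the contact process [20].

Let ordinary nodes have Poisson degrees of mean $a>0$. Add hubs of degree $H+1$, in such a proportion that a link leads to a hub with probability $B/H$. The fraction of hubs is $O(H^{-2})$, and $\kappa\le1+a+B$. Assume $B>1$.

We use two finite subtrees, with prescribed tables and initial states.

- An **$s$-timer** is a path $u_0,\dots,u_s$, attached at $u_0$. Each $u_i$ with $i<s$ copies $u_{i+1}$ and starts at 0. The last node has the constant rule 0 and starts at 1. Thus $u_0$ equals 1 exactly at time $s$.
- An **$s$-latch** is a child $w$ of a hub $h$. Its children are the top $u_0$ of an $s$-timer and a leaf $l$ that copies $w$. Both $w$ and $l$ start at 0, and $f_w=(\sigma_h\wedge\sigma_{u_0})\vee\sigma_l$. Thus $w$ displays $\sigma_h(s)$ at times $s+1,s+3,\dots$.

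A child of a hub carries any given one of these subtrees with probability bounded away from zero as $H\to\infty$.

Choose $n$ such that

$$B_1=B[1-(1-q^2)^n]>1.$$

For a fixed large $t$, let $R$ be the largest integer with $R\equiv t\pmod2$ and $R(2n+1)+4\le t$. Consider paths $o,h_0,\dots,h_R$ in which the root $o$ is an ordinary node of degree one and all $h_i$ are hubs. Their mean number is

$$(1+o(1))\,ae^{-a}B^{R+1}/H.$$

Given such a path, the following holds with probability tending to 1 as $H\to\infty$. Every $h_i$ carries an $s$-timer and an $s$-latch for each $s\le t$, and $h_R$ has at least $Hqe^{-a}/4$ leaves that copy it.

Condition on everything except the tables of $h_0,\dots,h_R$. Because of the timers, these hubs read disjoint parts of their tables at different times up to $t$. Given the past, each hub with a damaged input is therefore damaged at the next step with probability $q$, independently of the other hubs.

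Flip the root. Then $h_0$ is damaged at time 1 with probability $q$. Suppose that $h_i$ is damaged at time $s$. Its $s$-latch is damaged at times $s+1,s+3,\dots$. For each $i'=1,\dots,n$, there is consequently a conditional probability $q^2$ that $h_i$ is damaged at $s+2i'$ and $h_{i+1}$ at $s+2i'+1$.

It follows that $h_R$ is damaged by time $1+R(2n+1)\le t-3$ with probability at least $q(B_1/B)^R$. By the parity of $R$, one of its latches is then damaged at time $t-2$. With a further probability $q$, the hub is damaged at $t-1$ and all its copying leaves are damaged at $t$.

Different paths end at different leaves, so

$$\liminf_{H\to\infty}\chi(t)\ge\tfrac14\,ae^{-2a}Bq^3B_1^{R}. \tag{16}$$

The right side grows exponentially in $t$. This holds for every $p$, and $1+a+B$ can be arbitrarily close to 2.

Conversely, if $\kappa<2$, then $\chi(t)$ is at most the mean cluster size $1+\langle k\rangle/(2-\kappa)$, and $\langle k\rangle\le\kappa$. We have proved a sharp statement.

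**Theorem 3.** *Fix any $0<p\le1/2$. The supremum of $\chi(t)$, over all times and all degree distributions with $\kappa\le\kappa_0$, is finite for $\kappa_0<2$ and infinite for $\kappa_0>2$.*

The threshold for a uniformly bounded response is thus the Molloy–Reed value $\kappa=2$ [21], whereas (1) places the transition at $\kappa=1/q$. In (16) the limit $H\to\infty$ comes before $t\to\infty$. We do not claim that a network with a fixed $H$ and $q\kappa<1$ is chaotic in the sense of section 2.

## 6. Conclusions

We have proved that the undirected Kauffman model with fixed rules has a frozen and a chaotic phase. In classical random graphs every boundary between them lies in the strip $1/8\le pc\le25$, and in $1/8\le pc\le5.2$ for small $p$. The mean-field order of magnitude is therefore correct for these graphs and for distributions with exponential tails. So is the threshold exponent $\gamma=3$ for scale-free networks.

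The mean-field formulas themselves are not exact. They predict chaos in some networks that are frozen, and they miss an arbitrarily large amplification of damage by hubs. Shielding by finite clusters cannot repair either error.

We have not determined the exact constant in the critical line, nor shown that the transition is unique. The case $\gamma=3$ also remains open, as does the infinite-time behaviour of the hub networks at fixed hub degree.
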